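\documentclass[leqno,12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\RR{{\mathbb{R}}}
\newcommand\ZZ{{\mathbb{Z}}}
\newcommand\cS{{\mathcal{S}}}
\newcommand\cM{{\mathcal{M}}}
\newcommand\cF{{\mathcal{F}}}
\newcommand\cT{{\mathcal{T}}}
\newcommand\bA{{\mathbf{A}}}
\newcommand\one{{\mathbf{1}}}
\newcommand\eps{\varepsilon}
\newcommand\Id{{\mathrm{Id}}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Endpoint estimates for adapted product kernels]
{Endpoint estimates for product kernels adapted to curves in the space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that convolution with a product kernel adapted to the curve
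$(t,t^m,t^n)$, $1<m<n$, is of weak type $L\log L$, and that its norm on $L^p$
is $O((p-1)^{-2})$ as $p\to1$. Both estimates are sharp, and the second holds
for monomial curves in every dimension.

The proof rests on the Sobolev regularity of averages along curves and on a
Kakeya-type inequality, which we derive from compensated integrability.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to find the exact behaviour near $L^1$ of convolution with a product
kernel adapted to a curve.

Product kernels generalize the tensor products of two Calder\'on-Zygmund
kernels, and they define bounded operators on $L^p$ for $1<p<\infty$ \cite{FS},
\cite{NRS}. Secco \cite{Sec} in the plane, and Casarino, Ciatti and Secco
\cite{CCS} in the space, showed that this remains true when one of the two
singular subspaces is bent into a curve. The resulting operators are
two-parameter singular Radon transforms, for which a general $L^p$ theory is
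now available \cite{SS}.

Less is known at $p=1$. For product kernels the substitute for weak type
$(1,1)$ is weak type $L\log L$; see \cite{CLLP} and the references there, and
\cite{CHH} for rough homogeneous kernels. Curvature causes a loss of its own.
The Hilbert transform along a homogeneous curve satisfies a weak $L\log L$
estimate \cite{CS}. Along the parabola it is of weak type $L\log\log L$
\cite{STW} but, according to a recent preprint \cite{Par}, not of weak type
$(1,1)$. For an adapted tensor product, composing the estimate of \cite{CS}
with Calder\'on-Zygmund theory leads to $L(\log L)^2$. We know of no endpoint
estimate for general adapted kernels. We shall see that they satisfy the same
estimate as product kernels.

Let $d\ge2$, let $1=m_1<m_2<\dots<m_d$ be integers, and put
$\mathfrak m=m_2+\dots+m_d$. We write $x=(x_1,y)\in\RR\times\RR^{d-1}$, with
dual variables $\xi=(\xi_1,\xi')$, and we set
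$$
\gamma(t)=(t^{m_2},\dots,t^{m_d}),\qquad \Gamma(t)=(t,\gamma(t)),\qquad
D_kx=(2^{m_1k}x_1,\dots,2^{m_dk}x_d).
$$
The dilations $D_k$ also act on $y$ alone, and
$\varphi^{(k)}(y)=2^{-k\mathfrak m}\varphi(D_{-k}y)$. Convolution with a
function of $y$ is always taken in the variable $y$.

\begin{definition}
A product kernel is a distribution
$$
K_0(x_1,y)=\sum_{j,k\in\ZZ}2^{-j-k\mathfrak m}\,
\varphi_{jk}(2^{-j}x_1,D_{-k}y),
$$
where the $\varphi_{jk}$ form a bounded subset of $C_c^\infty(\RR^d)$, are
supported where $1/2\le|x_1|\le4$, and satisfy
$\int\varphi_{jk}\,dx_1=0$ and $\int\varphi_{jk}\,dy=0$ identically. The
corresponding adapted kernel is $K(x_1,y)=K_0(x_1,y-\gamma(x_1))$, and
$Tf=f*K$.
\end{definition}

For $d=3$ we write $m=m_2$ and $n=m_3$. After the dyadic scales are regrouped,
these are the kernels of \cite{CCS}; the condition $m>1$ says that $\Gamma$ is
of finite type, as is needed there. The main theorem of \cite{CCS} states that
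$T$ is bounded on $L^p(\RR^3)$ for $1<p<\infty$. Put
$$
\Phi(t)=t\log(e+t).
$$
Our main result is the following.

\begin{theorem}\label{main}
Let $d=3$ and let $K$ be an adapted kernel. Then
\begin{equation}\label{LlogL}
|\{x\in\RR^3:|Tf(x)|>\lambda\}|\le C\int_{\RR^3}\Phi(|f|/\lambda)\,dx
\end{equation}
for all $f\in L^2(\RR^3)$ and all $\lambda>0$.
\end{theorem}

In every dimension we obtain the growth of the $L^p$ norms, and
(\ref{LlogL}) up to a very slowly increasing factor. Let $\log^*t$ be the
number of times that $\log_2$ must be applied to $t$ to reach a value at most
$1$.

\begin{theorem}\label{alld}
Let $d\ge2$ and let $K$ be an adapted kernel. With $C$ independent of $p$,
$$
\|T\|_{L^p\to L^{p,\infty}}\le\frac{C}{p-1}\quad(1<p\le2),\qquad
\|T\|_{L^p\to L^p}\le C\max(p,p')^2\quad(1<p<\infty).
$$
Moreover, {\rm(\ref{LlogL})} holds on $\RR^d$ with $\Phi(t)(1+\log^*t)^2$ in
place of $\Phi(t)$.
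\end{theorem}

The function $\Phi$ and the two rates of growth cannot be improved, as we show
in the last section. We do not know whether the factor $(1+\log^*t)^2$ can be
removed when $d\ge4$.

Following \cite{Sec} and \cite{CCS}, we split $T$ into a product multiplier
$T_1$ and a part $T_2$ singular along the curve. The latter is a sum, over the
dyadic pieces of the curve, of averages composed with Calder\'on-Zygmund
operators in $y$. As in \cite{CS}, about $S$ pieces act on a function of height
$2^S$. This already uses up the logarithm in (\ref{LlogL}), so the pieces must
be added in weak $L^1$ without any loss. We truncate each of them on an
exceptional set and prove that the truncated pieces are almost orthogonal.

To do so we use a notion of thickness modelled on \cite{Ch} and \cite{STW}. It
is combined with the Sobolev estimates of \cite{PS} and \cite{KLO}; estimates
of this kind were applied to endpoint problems in \cite{SW}. This leaves only
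$O(\log S)$ pieces for each point and each frequency scale in $y$. A
Kakeya-type inequality, proved in Section 2, shows that these have essentially
bounded overlap when $S$ stays in a long range. In $\RR^3$, different ranges
of $S$ turn out to be separated in frequency.

We write $X\lesssim Y$ for $X\le CY$. The positive constants $C$ and $c$ depend
only on the exponents $m_i$ and on the bounds for the kernel.

\section{Compensated integrability and a Kakeya-type inequality}

For a smooth function $h$ supported in $[1/2,2]$, define the measure $\mu_j^h$
by
$$
\int g\,d\mu_j^h=\int g(\Gamma(2^jt))\,h(t)\,dt .
$$
We need to know that averages along $d$ separated parts of the curve are seldom
simultaneously large on a sparse set. This is a variant of the multilinear
Kakeya inequality \cite{BCT}, \cite{Gu}; for related inequalities on vector
fields with controlled divergence see \cite{DP}. We deduce it from a theorem of
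Serre \cite[Theorem 2.3]{Ser}.

\begin{theorem}[Serre]\label{serre}
Let $\bA$ be a bounded, compactly supported field of positive semidefinite
symmetric $d\times d$ matrices on $\RR^d$, whose row-wise divergence is
integrable. Then
$$
\int(\det\bA)^{1/(d-1)}dx\le C_d\|\Div\bA\|_1^{d/(d-1)}.
$$
\end{theorem}

\begin{proposition}\label{kakeya}
Let $0<\kappa\le1$ and $0<\tau_0<\dots<\tau_d$. For $1\le b\le d$ let
$V_b=\sum_j\mu_j^{h_{bj}}*F_j$. Here the sum is finite, the $F_j\ge0$ are
bounded and integrable, the $h_{bj}\ge0$ have total variation at most $2$, and
$$
2^j\supp h_{bj}\subset[(1+\kappa)\tau_{b-1},\tau_b].
$$
Let $V_0\ge0$ have mean at most $\beta$ on every translate of
$\prod_i[0,\tau_0^{m_i}]$. Then, for $\alpha>0$,
$$
\big|\{\min_{0\le b\le d}V_b>\alpha\}\big|\lesssim
\kappa^{1-d}\beta^{1/d}\alpha^{-1-1/d}\sum_j\|F_j\|_1 .
$$
\end{proposition}

\begin{proof}
Put $\lambda_1=\tau_0$ and $\lambda_{i+1}=\lambda_i\tau_i^{m_{i+1}-m_i}$. We
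take $x_i/\lambda_i$ as new coordinates, which multiplies both sides by the
same factor. The curve becomes $\tilde\Gamma(r)=(r^{m_i}/\lambda_i)_i$. Since
$\lambda_i\ge\tau_0^{m_i}$, the set $E$ to be estimated satisfies
\begin{equation}\label{sparse}
|E\cap\mathcal C|\lesssim\beta/\alpha
\qquad\text{for every unit cube }\mathcal C .
\end{equation}
The ratio of the coordinates $i+1$ and $i$ of $\tilde\Gamma(r)$ is
$(r/\tau_i)^{m_{i+1}-m_i}$. So for $\tau_{b-1}\le r\le\tau_b$ the $b$-th
coordinate is the largest, and it is at least $r/\tau_0\ge1$. On this interval
the vector
$$
e_b(r)=\lambda_br^{-m_b}\,r\tilde\Gamma'(r)
$$
therefore satisfies $|e_b(r)|+|re_b'(r)|\lesssim1$. Define
$$
\bA(x)=\sum_{b,j}\int F_j(x-\tilde\Gamma(2^jt))\,
e_b(2^jt)\otimes e_b(2^jt)\,h_{bj}(t)\,dt .
$$
Integration by parts in $t$ gives
$$
\Div\bA(x)=\sum_{b,j}\int F_j(x-\tilde\Gamma(2^jt))\,
\frac{d}{dt}\Big(t\,\lambda_b(2^jt)^{-m_b}e_b(2^jt)h_{bj}(t)\Big)dt .
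$$
Hence $\|\bA\|_1+\|\Div\bA\|_1\lesssim\sum_j\|F_j\|_1$.

Let $(1+\kappa)\tau_{b-1}\le r_b\le\tau_b$. The determinant $\det(r_b^{m_i})$
is the product of $\prod_{a<b}(r_b-r_a)$ and a Schur polynomial. The latter has
nonnegative integer coefficients and contains the monomial
$\prod_br_b^{m_b-b+1}$. Thus
$$
\det(e_1(r_1),\dots,e_d(r_d))\ge\frac{\det(r_b^{m_i})}{\prod_br_b^{m_b}}
\ge\prod_{a<b}\Big(1-\frac{r_a}{r_b}\Big)\gtrsim\kappa^{d(d-1)/2}.
$$
By the Cauchy-Binet formula, $\det\bA\gtrsim\kappa^{d(d-1)}V_1\cdots V_d$. We
apply Theorem \ref{serre} to $\bA$ multiplied by a smooth cutoff, equal to $1$
on $\mathcal C$ and supported in $3\mathcal C$. It gives
$$
|E\cap\mathcal C|^{(d-1)/d}\lesssim\kappa^{1-d}\alpha^{-1}
\int_{3\mathcal C}\big(|\bA|+|\Div\bA|\big).
$$
Multiply this by the $d$-th root of (\ref{sparse}) and sum over a grid of unit
cubes.
\end{proof}

\section{Some preliminary results}

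A \emph{cell} of generation $j$ is a set $Q=D_j(z+[0,1)^d)$ with $z\in\ZZ^d$;
we write $j=j_Q$. Cells in $\RR^{d-1}$ are defined in the same way. Two cells
are either nested or disjoint.

\subsubsection*{Decomposition of the adapted kernel}
Let $\cF_2$ be the Fourier transform in $y$, and let
$\varsigma\in C_c^\infty(\RR^{d-1}\setminus\{0\})$ satisfy
$\sum_k\varsigma(D_k\xi')=1$. As in the proof of \cite[Lemma 3.2]{CCS}, we
replace $\cF_2\varphi_{jk}(x_1,\xi')$ by
$$
\varsigma(\xi')\sum_i\cF_2\varphi_{ji}(x_1,D_{i-k}\xi').
$$
This does not change $K_0$. The new $\varphi_{jk}$ form a bounded set of
Schwartz functions, and they keep their support and cancellation in $x_1$.

Fix a large power of two $S_0$, depending only on the $m_i$. Write $T=T_1+T_2$,
where $T_1$ collects the terms with $j-k<S_0$. From now on $S$ runs over the
powers of two with $S\ge S_0$.

All our weak type estimates have the form
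\begin{equation}\label{form}
|\{|Tf|>\lambda\}|\le C\int\Phi_1(|f|/\lambda),\qquad
\Phi_1(t)/t\ \text{nondecreasing}.
\end{equation}
In proving them we may assume that
\begin{equation}\label{model}
T_2=\sum_ST^S,\qquad T^Sf=\sum_{S\le j-k<2S}\mu_j^a*\phi_{jk}^{(k)}*f .
\end{equation}
Here $a$ is smooth, supported in $[1,3/2]$, with $\|a\|_{C^3}\le1$. The
$\phi_{jk}$ form a bounded set of Schwartz functions of $y$, with Fourier
transforms supported in a fixed compact set $\Sigma\not\ni0$.

Indeed, expand $\varphi_{jk}(t,y)$ in a Fourier series in $t\in[-5,5]$. Then
insert a finite partition of unity in $t$ subordinate to intervals
$r\cdot[1,3/2]$, $r\ne0$. The change of variables $x_i\mapsto r^{m_i}x_i$
reduces each of these to $r=1$. We obtain finitely many series
$\sum_\ell(1+|\ell|)^{-4}T_{2,\ell}$, where the $T_{2,\ell}$ are of the form
(\ref{model}) with uniform bounds. It suffices to apply (\ref{form}) to
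$T_{2,\ell}$ at the level $c(1+|\ell|)^2\lambda$.

We fix $\psi\in C_c^\infty(\RR^{d-1})$ with integral zero and with
$\widehat\psi\neq0$ on $\Sigma$. Then $\phi_{jk}=\psi*\eta_{jk}$, where the
$\eta_{jk}$ form a bounded set of Schwartz functions with integral zero.

\subsubsection*{Estimates on averages along the curve}
We have $\det(\Gamma',\dots,\Gamma^{(d)})\ne0$ for $t>0$. Van der Corput's
lemma gives $|\widehat{\mu_j^a}(\xi)|\lesssim|D_j\xi|^{-1/d}$, and so
\begin{equation}\label{L2}
\|T^S\|_{L^2\to L^2}\lesssim2^{-S/d}.
\end{equation}
The series of multipliers defining $T_2$ converges absolutely and boundedly,
and so does the one for $T_1$, by (\ref{symbol}) below. We may therefore assume
that only finitely many terms are nonzero, and that $f$ is bounded and
compactly supported.

For a function $\phi$ of $y$ we have
\begin{equation}\label{kernel}
\mu_j^h*\phi(x)=2^{-j}h(2^{-j}x_1)\,\phi(y-\gamma(x_1)).
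\end{equation}
If $\phi$ is a Schwartz function and $k\le j$, it follows that
\begin{equation}\label{gradient}
\|\partial_i(\mu_j^h*\phi^{(k)})\|_1\lesssim
\|h'\|_1\,2^{-m_ij}\,2^{m_d(j-k)},\qquad 1\le i\le d .
\end{equation}

Let $\Id=\sum_{l\ge0}\Delta_{j,l}$ be the usual inhomogeneous Littlewood-Paley
decomposition of $\RR^d$, conjugated by $D_j$. Thus $\Delta_{j,l}$ localizes to
$|D_j\xi|\approx2^l$ when $l\ge1$. Let $q$ be the exponent conjugate to $2d$.

\begin{lemma}\label{sobolev}
For all $j$ and $l$,
$$
\|\mu_j^h*\Delta_{j,l}F\|_q^q\lesssim
\|h\|_{C^3}^q\,\big(2^{-l}\|\Delta_{j,l}F\|_\infty\big)^{q-1}\|F\|_1 .
$$
\end{lemma}

\begin{proof}
We may take $j=0$. By H\"older's inequality it suffices to prove that
\begin{equation}\label{sob}
\|\mu_0^h*\Delta_{0,l}F\|_q\lesssim\|h\|_{C^3}\,2^{-l/q'}\|\Delta_{0,l}F\|_q .
\end{equation}
For $d=2$ this follows by interpolation between $L^1$ and $L^2$. For $d\ge3$ we
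use \cite[Theorem 1.1]{KLO}: convolution with a smooth compactly supported
density on a smooth curve with $\det(\Gamma',\dots,\Gamma^{(d)})\ne0$ maps
$L^p$ into the Sobolev space $L^p_{1/p}$ for $2(d-1)<p<\infty$. By duality it
also maps $L^q$ into $L^q_{1/q'}$.

To obtain the dependence on $h$, apply this to one fixed density equal to $1$
on $[1/2,2]$. Multiplying the density by $e^{ist}$ conjugates the operator by
$e^{isx_1}$, so its norm becomes $O(1+|s|)$. Since
$\int(1+|s|)|\widehat h(s)|\,ds\lesssim\|h\|_{C^3}$, we get (\ref{sob}).
\end{proof}

\subsubsection*{A truncation lemma}
We measure size in $L^1+L^2$ by
$$
[F]=\Big(\int\frac{|F|^2}{1+|F|}\,dx\Big)^{1/2}.
$$
The function $t^2/(1+t)$ is increasing and convex, and its square root is
subadditive. Hence $[F+G]\le[F]+[G]$, and
$[\sigma*F]\le\max(1,\|\sigma\|)[F]$ for a finite measure $\sigma$. Moreover
$|\{|F|>1\}|\le2[F]^2$, and
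$$
[F]^2\le\|F\|_r^r\quad(1\le r\le2),\qquad
[F]^2\le C_r\sup_{\alpha>0}\alpha^r|\{|F|>\alpha\}|\quad(1<r<2).
$$
Splitting each $F_k$ at height $1$, and using Plancherel's theorem for the
bounded parts, we also find
\begin{equation}\label{synth}
\Big[\sum_k\psi^{(k)}*F_k\Big]^2\lesssim\sum_k[F_k]^2 .
\end{equation}

Let $W(y)=(1+|y|^2)^{-\mathfrak m}$. Let $\theta$ be a smooth function on
$[0,\infty)$ with $\one_{[0,1]}\le\theta\le\one_{[0,2]}$.

\begin{lemma}\label{trunc}
Let $j\in\ZZ$, $\alpha>0$ and $|B|\le U\in L^1(\RR^d)$. Let $\eta_k$, $k\le j$,
be a bounded family of Schwartz functions of $y$ with integral zero. Put
$$
\chi_k=\theta\Big(\alpha^{-1}\max_{k\le k'\le j}W^{(k')}*U\Big),\qquad
H_k=\chi_k\cdot(\eta_k^{(k)}*B).
$$
Then $\sum_{k\le j}\|H_k\|_2^2\lesssim\alpha\|U\|_1$. Outside a set of measure
$O(\|U\|_1/\alpha)$ we have $\psi^{(k)}*H_k=\psi^{(k)}*\eta_k^{(k)}*B$ for all
$k\le j$.
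\end{lemma}

\begin{proof}
We take $\alpha=1$ and work with $x_1$ fixed. If $\chi_k(y)\ne1$, then
$\sup_{k'}W^{(k')}*U>c$ on $y+\supp\psi^{(k)}$. This maximal function is of
weak type $(1,1)$, which proves the second assertion.

For the first, let $R$ run over the maximal cells of generation $j_R\le j$ in
$\RR^{d-1}$ on which the mean of $U$ exceeds $C_0$. We choose $C_0$ so large
that $W^{(j_R)}*U>2$ on $3R$. Let $b_R$ be $B\one_R$ if $j_R=j$; otherwise
subtract from it its mean on $R$. Then $g=B-\sum b_R$ is bounded by a constant,
so
$$
\sum_k\|\eta_k^{(k)}*g\|_2^2\lesssim\|g\|_2^2\lesssim\|U\|_1 .
$$
The functions $\chi_k\cdot(\eta_k^{(k)}*\sum b_R)$ are uniformly bounded,
because $H_k$ and $g$ are. So it is enough to sum their $L^1$ norms. We have
$$
\|\chi_k\cdot(\eta_k^{(k)}*b_R)\|_1\lesssim2^{-|k-j_R|}\int_RU .
$$
For $k\le j_R$ this holds because $\chi_k=0$ on $3R$, and for $k>j_R$ because
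$b_R$ has integral zero. Now sum over $k$ and $R$.
\end{proof}

\section{Almost orthogonality}

We fix the constants
$$
\eps=\frac1{20d^2},\qquad L=3m_d,\qquad N=30d,
$$
and we arrange the values of $S$ in groups:
$$
M_0=S_0,\qquad M_{\nu+1}=2^{\lfloor M_\nu^\eps\rfloor},\qquad
\cS_\nu=\{S:M_\nu\le S<M_{\nu+1}\}.
$$
Since $S_0$ is large, $M_{\nu+1}\ge M_\nu^{2/\eps}$, and therefore
\begin{equation}\label{tower}
M_{\nu+2}\ge2^{M_\nu^2}.
\end{equation}

In this section we are given a family of disjoint cells $Q$, and bounded
integrable functions $b_S$ which vanish outside $\bigcup Q$. Only finitely many
$b_S$ are nonzero, and
\begin{equation}\label{mean}
\int_Q|b_S|\lesssim|Q|/S .
\end{equation}
Let $b_{S,j}$ be the restriction of $b_S$ to those $Q$ with $0<j-j_Q\le LS$.
Put
$$
\cT=\sum_S\sum_{S\le j-k<2S}\mu_j^a*\phi_{jk}^{(k)}*b_{S,j},\qquad
\Lambda_\nu=\sum_{S\in\cS_\nu}S\|b_S\|_1 .
$$

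\begin{proposition}\label{core}
There is a set $\Omega$ with $|\Omega|\lesssim\sum_\nu\Lambda_\nu$ such that
$[\one_{\Omega^c}\cT]\lesssim\sum_\nu\Lambda_\nu^{1/2}$. If $d=3$, then
$[\one_{\Omega^c}\cT]^2\lesssim\sum_\nu\Lambda_\nu$.
\end{proposition}

The proof occupies the rest of the section.

\subsubsection*{Thickness}
A \emph{box} $R$ is a product of dyadic intervals, of lengths
$\ell_1,\dots,\ell_d$. We put $\omega_j(R)=\min_i2^{-m_ij}\ell_i$. Fix $S$. For
each of the given cells $Q$, let $u_Q$ be the restriction of $|b_S|$ to the
given cells $Q'$ with $|j_{Q'}-j_Q|\le LS$. For $z\in Q$ define
$$
\Theta(z;j,k)=\sup_R\frac{\omega_j(R)}{|R|}\int_Ru_Q .
$$
The supremum is over the boxes $R\ni z$ such that
\begin{equation}\label{admissible}
Q\not\subset R,\qquad \ell_i\ge2^{m_ik}\ \ (i\ge2),\qquad
|\log_2\ell_i-m_ij_Q|\le L^2S\ \ (i\ge1),
\end{equation}
and it is $0$ if there are none. We call $z$ \emph{$(j,k)$-light} if
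$\Theta\le S^{-N}$, \emph{$(j,k)$-heavy} if $\Theta>S^N$, and
\emph{$(j,k)$-critical} otherwise.

The function $\Theta$ is nonincreasing in $k$, and
$\Theta(z;j+1,k)\le\frac12\Theta(z;j,k)$. Consequently, for all $z$ and $k$,
\begin{equation}\label{count}
\#\{j:\ z\text{ is $(j,k)$-critical}\}\lesssim\log S .
\end{equation}

\begin{lemma}\label{light}
Let $k\le j$ and $0\le l\le LS$. Suppose that $|w|\le|b_{S,j}|$ and that $w$
vanishes except at $(j,k)$-light points. Then the mean of $|w|$ is
$O(2^lS^{-N}+S^{-1})$ on each box $R$ with
$$
\ell_1=2^{j-l},\qquad \ell_i=\max(2^{m_ij-l},2^{m_ik})\quad(i\ge2).
$$
\end{lemma}

\begin{proof}
Suppose that $w(z)\ne0$ at some $z\in R$ whose cell $Q$ is not contained in
$R$. Then $R$ satisfies (\ref{admissible}), $\omega_j(R)=2^{-l}$ and
$|w|\le u_Q$. So the mean is at most $2^lS^{-N}$. If there is no such $z$, the
mean is $O(S^{-1})$ by (\ref{mean}).
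\end{proof}

Write $b_{S,j}=b_{S,j}^\flat+b_{S,j}'$, where $b_{S,j}^\flat$ is the
restriction to the points which are $(j,k)$-critical for some
$k\in\frac S4\ZZ$ with $j-2S<k<j$. For a given point, only boundedly many such
$k$ occur as $j$ runs over $(j_Q,j_Q+LS]$. So (\ref{count}) gives
\begin{equation}\label{flat}
\sum_j\|b_{S,j}^\flat\|_1\lesssim\log S\,\|b_S\|_1 .
\end{equation}
The interval $[k,k+S/4]$ contains a multiple of $S/4$. By monotonicity in $k$,
if $b_{S,j}'(z)\ne0$ and $S\le j-k<2S$, then
\begin{equation}\label{steep}
z\text{ is $(j,k)$-critical}\quad\Longrightarrow\quad
z\text{ is $(j,k+S/4)$-light}.
\end{equation}

\subsubsection*{Decomposition into arcs}
Let $\zeta\ge0$ be smooth, even, supported in $[-1,1]$ and nonincreasing on
$[0,1]$, with $\sum_{\iota\in\ZZ}\zeta(t-\iota)=1$. An \emph{arc} is a triple
$P=(S,j,\iota)$ for which the support of
$$
\zeta_P(t)=\zeta(S^\eps t-\iota)
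$$
meets $[1,3/2]$. We call $S$ the \emph{class} of $P$. Since $S_0$ is large,
$\supp\zeta_P\subset[0.9,1.6]$. Put $\mu_P=\mu_j^{a\zeta_P}$ and
$\sigma_P=\mu_j^{\zeta_P}$. We apply Lemma \ref{trunc} with $\alpha=1$,
$\eta_k=\eta_{jk}$ and
$$
B_P=\mu_P*b_{S,j}',\qquad U_P=\sigma_P*|b_{S,j}'| .
$$
For $S\le j-k<2S$ this gives functions $\chi_{P,k}$ and $H_{P,k}$; for other
$k$ we set $H_{P,k}=0$. We have
\begin{equation}\label{diagonal}
\sum_{P\text{ of class }S}\ \sum_k\|H_{P,k}\|_2^2\lesssim
\sum_{P\text{ of class }S}\|U_P\|_1\lesssim S\|b_S\|_1 .
\end{equation}
Let $F_{\nu,k}$ be the sum of the $H_{P,k}$ over the arcs whose class is in
$\cS_\nu$. Errors will be estimated by
\begin{equation}\label{mass}
A_{S,k}=\sum_{|j_Q-k|\le2LS}\int_Q|b_S|,\qquad\text{for which}\qquad
\sum_kA_{S,k}\lesssim S\|b_S\|_1 .
\end{equation}

The next three lemmas concern a fixed $k$. By a dilation we take $k=0$, and we
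drop $k$ from the notation. Only arcs with $S\le j<2S$ then occur, so $j$
determines $S$, and each class contains $O(S^{1+\eps})$ arcs. We write
$\eta_j=\eta_{j0}$ and $A^{(\nu)}=\sum_{S\in\cS_\nu}A_S$.

Split $b_{S,j}'=b_j^{\rm l}+b_j^{\rm c}+b_j^{\rm h}$ according as the point is
$(j,0)$-light, critical or heavy. Put
$$
\beta_j=|b_j^{\rm c}|,\qquad
H_P^{\rm c}=\chi_P\cdot(\eta_j*\mu_P*b_j^{\rm c}),\qquad
V_P=W*\sigma_P*\beta_j ,
$$
so that $|H_P^{\rm c}|\lesssim V_P$. By (\ref{count}),
\begin{equation}\label{betamass}
\sum_{P\text{ of class }S}\|V_P\|_1\lesssim
\sum_{S\le j<2S}\|\beta_j\|_1\lesssim A_S\log S .
\end{equation}
The function $\beta_i$ lives on cells of generation less than $i$. Hence
(\ref{count}) and (\ref{mean}) give, for every power of two $M\ge S_0$ and
every cell $R$ of generation $j$,
\begin{equation}\label{betamean}
\frac1{|R|}\int_R\ \sum_{M\le i\le j}\beta_i\lesssim
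\sum_{S\ge M}\frac{\log S}S\lesssim\frac{\log M}M .
\end{equation}

\begin{lemma}\label{critical}
We have
$\big[\sum_{P\text{ of class }S}|H_P-H_P^{\rm c}|\big]^2\lesssim S^{-2}A_S$.
\end{lemma}

\begin{proof}
It suffices to prove that $[H_P-H_P^{\rm c}]^2\lesssim S^{-6}A_S$ for each $P$.

We begin with $b_j^{\rm h}$. Let $u$ be the restriction of $|b_S|$ to the cells
with $|j_Q|\le2LS$. The set where $b_j^{\rm h}\ne0$ is covered by boxes $R$
with
$$
|R|/\omega_j(R)\le S^{-N}\int_Ru,\qquad \omega_j(R)\le1,\qquad
\ell_i\ge1\ \ (i\ge2);
$$
the middle inequality comes from $Q\not\subset R$. These boxes have $O(S^d)$
shapes, and boxes of the same shape are disjoint. The support of $\mu_P$ is
covered by $O(1/\omega_j(R))$ translates of $R$. Thus the union $Z$ of the sets
$$
R+\supp\mu_P+\{(0,y):|y|\le S^6\}
$$
has measure $O(S^{6(d-1)+d-N}A_S)=O(S^{-6}A_S)$. The function
$\chi_P\cdot(\eta_j*\mu_P*b_j^{\rm h})$ is bounded by
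$C\chi_P\cdot(W*U_P)\le2C$. Its integral outside $Z$ is $O(S^{-6}A_S)$, by the
decay of $\eta_j$. So its $L^1$ norm is $O(S^{-6}A_S)$.

For $b_j^{\rm l}$ we discard $\chi_P$ and consider
$w_l=\mu_P*\Delta_{j,l}(\eta_j*b_j^{\rm l})$. If $l\le S$, the cancellation of
$\eta_j$ and the inequality $m_2\ge2$ give
$$
\|w_l\|_1\lesssim2^{l-2j}A_S\le2^{l-2S}A_S .
$$
If $l>LS$, then $\|w_l\|_1\lesssim2^{-l+2m_dS}A_S$ by (\ref{gradient}). These
two ranges contribute $O(2^{-S}A_S)$ in $L^1$.

Finally let $S<l\le LS$. The kernel of $\Delta_{j,l}(\eta_j*\cdot)$ is
dominated by a product of Poisson kernels whose widths are the $\ell_i$ of
Lemma \ref{light}, with $k=0$. Hence
$\|\Delta_{j,l}(\eta_j*b_j^{\rm l})\|_\infty\lesssim2^lS^{-N}$. Since
$\|a\zeta_P\|_{C^3}\lesssim S^3$, Lemma \ref{sobolev} gives
$$
\Big\|\sum_{S<l\le LS}w_l\Big\|_q^q\lesssim S^{4q-N(q-1)}A_S\le S^{-6}A_S .
$$
This proves the lemma.
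\end{proof}

\subsubsection*{Bounded overlap within a group}

\begin{lemma}\label{overlap}
We can write $F_\nu=G_\nu+e_\nu$, where
$$
\|G_\nu\|_2^2\lesssim\sum_{S\in\cS_\nu}\ \sum_{P\text{ of class }S}\|H_P\|_2^2,
\qquad [e_\nu]^2\lesssim M_\nu^{-1/(4d)}A^{(\nu)} .
$$
\end{lemma}

\begin{proof}
Order the arcs by the position of the intervals $2^j\supp\zeta_P$. A
\emph{block} is a nonempty finite set $J$ of consecutive arcs, and
$V_J=\sum_{P\in J}V_P$. In a block, the sum of the $\zeta_P$ with a given $j$
has total variation at most $2$.

Let $J_0<\dots<J_d$ be blocks of arcs of class at least $M$. Suppose that the
intervals of successive blocks are separated by a factor $1+\kappa$. We apply
Proposition \ref{kakeya} with $F_j=W*\beta_j$, taking for $\tau_b$ the right
endpoint of $J_b$. By (\ref{betamean}) its hypothesis on $V_0=V_{J_0}$ holds
with $\beta\lesssim M^{-1/2}$. Therefore
\begin{equation}\label{tuple}
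\big[\min_bV_{J_b}\big]^2\lesssim\kappa^{1-d}M^{-1/(2d)}\sum_j\|\beta_j\|_1,
\end{equation}
where $j$ runs over the scales occurring in these blocks.

Consider first a single class $S$. Divide it into at most $S^\eps$ blocks of
nearly equal size, its children. Divide each child in the same way, and
continue. After a number of steps bounded in terms of $\eps$ we reach single
arcs.

For a block $J$ of this tree, let $X_J(x)$ be the $(3d+1)$-th largest of the
numbers $V_{J'}(x)$, as $J'$ runs over the children of $J$. Set $X_J=0$ if
there are fewer children, and let $X_S=\max_JX_J$. At a given $x$, descend the
tree, keeping at each step the $3d$ children with the largest $V_{J'}(x)$.
Boundedly many arcs are kept. The number of discarded blocks is $O(S^\eps)$,
and each has $V_{J'}(x)\le X_S(x)$. Thus
\begin{equation}\label{tree}
\sum_{P\text{ of class }S}|H_P^{\rm c}|\lesssim
\max_{P\text{ of class }S}|H_P^{\rm c}|+S^\eps X_S .
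\end{equation}

From any $3d+1$ children, taking every third one, we obtain $d+1$ blocks to
which (\ref{tuple}) applies with $\kappa=S^{-\eps}/2$. Each $J$ has at most
$S^{\eps(d+1)}$ such tuples of children. Each scale $j$ occurs in $O(S^\eps)$
blocks of the tree. Since $[\max_iY_i]^2\le\sum_i[Y_i]^2$ for nonnegative
functions $Y_i$, (\ref{betamass}) yields
$$
[S^\eps X_S]^2\lesssim S^{\eps(2d+3)-1/(2d)}A_S\log S\lesssim S^{-1/(4d)}A_S .
$$

Now let $M=M_\nu$ and regard each class in $\cS_\nu$ as a block. There are at
most $M^\eps$ of them, and they are separated by a factor $9/8$. Let $Y$ be the
$(d+1)$-th largest of the corresponding functions $V_J$. Since
$\log S\le M^\eps$ on $\cS_\nu$, (\ref{tuple}) gives
$$
[M^\eps Y]^2\lesssim M^{\eps(d+4)-1/(2d)}A^{(\nu)}\lesssim M^{-1/(4d)}A^{(\nu)}.
$$
At each point we use (\ref{tree}) for the $d$ classes with the largest $V_J$,
and the bound $CY$ for the others. With $P$ and $S$ running over the group,
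we obtain
$$
|F_\nu|\lesssim\max_P|H_P|+\sum_P|H_P-H_P^{\rm c}|+\max_SS^\eps X_S+M^\eps Y .
$$
Split $F_\nu$ into a part $G_\nu$ dominated by the first term and a part
$e_\nu$ dominated by the other three. Lemma \ref{critical} completes the proof.
\end{proof}

\subsubsection*{Separation of the groups in frequency}
Here $d=3$. Let $E_i(r)$ be the Gaussian average in $x_i$ with multiplier
$e^{-r^2\xi_i^2}$. With $M=M_\nu$ and $M'=M_{\nu+1}$, put
$$
E_1'=E_1(2^{-3nM'}),\quad E_1=E_1(M^{-1}),\quad
E_3'=E_3(M^{\eps/2}),\quad E_3=E_3(2^{2nM'}),
$$
and
$$
\Pi_\nu=(E_1'-E_1)+E_1(E_3'-E_3).
$$
By (\ref{tower}) the intervals $[M_\nu^{\eps/2},2^{3nM_{\nu+1}}]$ have bounded
overlap. Since $e^{-r^2\xi_i^2}$ is monotone in $r$, the multipliers of the
$\Pi_\nu$ are nonnegative and have a bounded sum. Hence
\begin{equation}\label{orth}
\Big\|\sum_\nu\Pi_\nu G_\nu\Big\|_2^2\lesssim\sum_\nu\|G_\nu\|_2^2 .
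\end{equation}

\begin{lemma}\label{frequency}
If $d=3$, then $[(\Id-\Pi_\nu)F_\nu]^2\lesssim M_\nu^{-c}A^{(\nu)}$.
\end{lemma}

\begin{proof}
Fix $S\in\cS_\nu$ and let $H$ be the sum of the $H_P^{\rm c}$ of class $S$. We
have
$$
\Id-\Pi_\nu=(\Id-E_1')+E_1(\Id-E_3')+E_1E_3 .
$$
By Lemma \ref{critical} and summation in $S$, it suffices to show that each of
these three operators maps $H$ to a function with
$[\,\cdot\,]^2\lesssim S^{-c}A_S$.

\emph{The first two operators.} We show that $H_P^{\rm c}$ varies slowly along
its arc. Pick $t_P\in2^j\supp\zeta_P$ and put
$$
v=\frac{\Gamma'(t_P)}{nt_P^{n-1}}=(v_1,v_2,1).
$$
Then $2^{-2nS}\lesssim v_1\lesssim2^{-S}$ and $0<v_2\lesssim2^{-S}$. The
derivative of (\ref{kernel}) in the direction $v$ is
$$
v_12^{-2j}h'(2^{-j}x_1)\,\phi(y-\gamma(x_1))
+2^{-j}h(2^{-j}x_1)\,v_1\big(\gamma'(t_P)-\gamma'(x_1)\big)\cdot
\nabla\phi(y-\gamma(x_1)).
$$
We use this with $(h,\phi)=(a\zeta_P,\eta_j)$, and with
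$(h,\phi)=(\zeta_P,W^{(k')})$ for $0\le k'\le j$. The first term has $L^1$ norm
$O(2^{-S})$. In the second we have
$v_1|\gamma'(t_P)-\gamma'(x_1)|\lesssim S^{-\eps}$, while
$|\nabla\eta_j|\lesssim W$ and $|\nabla W^{(k')}|\lesssim W^{(k')}$.

Put $\cM=\max_{0\le k'\le j}W^{(k')}*U_P$ and $w=\eta_j*\mu_P*b_j^{\rm c}$.
These are Lipschitz functions, and almost everywhere
$$
|\partial_v\cM|\lesssim S^{-\eps}\cM+Z,\qquad
|\partial_vw|\lesssim S^{-\eps}V_P+Z,
$$
for a function $Z$ with $\|Z\|_1\lesssim S2^{-S}A_S$. Now
$H_P^{\rm c}=\theta(\cM)w$. Where $\theta'(\cM)\ne0$ we have
$|w|\lesssim V_P\le\cM\le2$. Therefore
$$
\|\partial_vH_P^{\rm c}\|_1\lesssim S^{-\eps}\|V_P\|_1+S2^{-S}A_S .
$$
In the same way $\|\partial_iH_P^{\rm c}\|_1\lesssim\|V_P\|_1\lesssim A_S$ for
$i=2,3$. From $\partial_v=v_1\partial_1+v_2\partial_2+\partial_3$ and
$\|\partial_1E_1\|_{L^1\to L^1}\lesssim M\le S$ we deduce
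$$
\|\partial_1H_P^{\rm c}\|_1\lesssim2^{2nS}A_S,\qquad
\|\partial_3E_1H_P^{\rm c}\|_1\lesssim S^{-\eps}\|V_P\|_1+S2^{-S}A_S .
$$
We use $\|(\Id-E_i(r))F\|_1\lesssim r\|\partial_iF\|_1$ and sum over $P$ by
(\ref{betamass}). The result is
$$
\|(\Id-E_1')H\|_1+\|E_1(\Id-E_3')H\|_1\lesssim S^{-\eps/2}A_S\log S .
$$

\emph{The third operator.} Let $\sigma_j=\mu_j^{h_0}$, where $h_0\ge0$ is fixed
and equals $1$ on $[0.9,1.6]$. By positivity,
$$
|E_1E_3H|\lesssim W*\sum_{S\le j<2S}E_1E_3\,\sigma_j*\beta_j
=W*\sum_{S\le j<2S}\ \sum_{l\ge0}E_1E_3\,\sigma_j*\Delta_{j,l}\beta_j .
$$
We may discard $W$. We split the sum in $l$ into three ranges.

Let first $l>j+S/4$. For a test function $g$,
$$
(\partial_2g)(\Gamma(t))=\frac1{mt^{m-1}}\Big(\frac d{dt}\,g(\Gamma(t))
-(\partial_1g)(\Gamma(t))-nt^{n-1}(\partial_3g)(\Gamma(t))\Big).
$$
So $\partial_2\sigma_0=\varrho_0+\partial_1\varrho_1+\partial_3\varrho_3$ with
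finite measures $\varrho_i$. After rescaling by $D_{-j}$, the widths of $E_1$
and $E_3$ are $2^{-j}/M$ and at least $1$, respectively. Hence the gradient of
the rescaled measure $E_1E_3\sigma_j$ has total variation $O(2^jM)$. The term
$(j,l)$ therefore has $L^1$ norm $O(2^{j-l}M\|\beta_j\|_1)$. This range
contributes $O(S^22^{-S/4}A_S)$ in $L^1$.

In the other two ranges we discard $E_1E_3$ as well. Let
$\eps\log_2S<l\le j+S/4$. By (\ref{steep}), $\beta_j$ lives on $(j,S/4)$-light
points. For $i\ge2$ we have $m_i(j-S/4)\ge2j-S/2\ge l$. Thus the boxes of Lemma
\ref{light}, with $k=S/4$, have sides $2^{m_ij-l}$, and
$$
\|\Delta_{j,l}\beta_j\|_\infty\lesssim2^lS^{-N}+S^{-1}.
$$
For fixed $l$, H\"older's inequality in $j$, Lemma \ref{sobolev} and
(\ref{betamass}) give
$$
\Big\|\sum_j\sigma_j*\Delta_{j,l}\beta_j\Big\|_q^q\lesssim
S^{q-1}\big(S^{-N}+2^{-l}S^{-1}\big)^{q-1}A_S\log S .
$$
Summing the $L^q$ norms over $l$, we see that this range contributes a function
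with $\|\cdot\|_q^q\lesssim S^{-\eps(q-1)}A_S\log S$.

It remains to treat $l\le\eps\log_2S$. Let $\Upsilon_j$ be the product of the
Poisson kernels of widths $2^{m_ij}$. For fixed $j$, the sum of the terms
$\sigma_j*\Delta_{j,l}\beta_j$ in this range is
$O(S^{3\eps}\,\Upsilon_j*\beta_j)$. Since
$\Upsilon_i*\Upsilon_j\le8\Upsilon_j$ for $i\le j$, (\ref{betamean}) and
(\ref{betamass}) give
$$
\Big\|\sum_j\Upsilon_j*\beta_j\Big\|_2^2\lesssim
\sum_j\|\beta_j\|_1\Big\|\Upsilon_j*\sum_{S\le i\le j}\beta_i\Big\|_\infty
\lesssim\frac{\log^2S}S\,A_S .
$$
This suffices, because $6\eps<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
We first treat the $b_{S,j}^\flat$. Apply Lemma \ref{trunc} with
$B=\mu_j^a*b_{S,j}^\flat$, $U=|B|$ and $\alpha=S^{-1/2}$, and call the
resulting functions $H^\flat_{S,j,k}$. By (\ref{flat}) the exceptional sets
have total measure
$$
O\Big(\sum_SS^{1/2}\log S\,\|b_S\|_1\Big)=O\Big(\sum_\nu\Lambda_\nu\Big).
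$$
For given $S$ and $k$ there are $S$ values of $j$ with $S\le j-k<2S$. Hence
$$
\Big\|\sum_{S\le j-k<2S}\psi^{(k)}*H^\flat_{S,j,k}\Big\|_2^2\lesssim
S\sum_{j,k}\|H^\flat_{S,j,k}\|_2^2\lesssim S^{1/2}\log S\,\|b_S\|_1
\lesssim S^{-1/4}\sum_\nu\Lambda_\nu ,
$$
and the square roots can be summed over $S$.

Next we treat the $b_{S,j}'$. By (\ref{diagonal}) the exceptional sets of all
the arcs have total measure $O(\sum\Lambda_\nu)$. Outside them, the
contribution of the $b_{S,j}'$ to $\cT$ equals
$$
\sum_k\psi^{(k)}*\sum_\nu F_{\nu,k}.
$$
Lemma \ref{overlap}, (\ref{diagonal}) and (\ref{mass}) give
$\sum_k[F_{\nu,k}]^2\lesssim\Lambda_\nu$. The first assertion follows from
(\ref{synth}) and the triangle inequality in $\nu$.

If $d=3$, we write at $k=0$
$$
F_\nu=\Pi_\nu G_\nu+\Pi_\nu e_\nu+(\Id-\Pi_\nu)F_\nu .
$$
The first terms are summed by (\ref{orth}). The others are summed by the
triangle inequality, using the factors $M_\nu^{-c}$ in Lemmas \ref{overlap} and
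\ref{frequency}. Dilating back, we get for every $k$
$$
\Big[\sum_\nu F_{\nu,k}\Big]^2\lesssim\sum_P\|H_{P,k}\|_2^2+\sum_SA_{S,k}.
$$
The sum of the right-hand side over $k$ is $O(\sum\Lambda_\nu)$, and
(\ref{synth}) gives the second assertion.
\end{proof}

\section{Endpoint estimates}

We now estimate $T_1$ and $T_2$. By homogeneity we take $\lambda=1$, and we put
$\Lambda=\int\Phi(|f|)$. The estimate for $T_1$ is of a known kind, compare
\cite{CLLP}; we include a proof for our dilations.

\begin{proposition}\label{T1}
For every $d\ge2$ we have $|\{|T_1f|>1\}|\lesssim\Lambda$.
\end{proposition}

\begin{proof}
The multiplier of $T_1$ is
$\sum_{j-k<S_0}\widehat\Xi_{jk}(2^j\xi_1,D_k\xi')$, where
$$
\Xi_{jk}(t,y)=\varphi_{jk}(t,y-D_{j-k}\gamma(t)).
$$
The $\Xi_{jk}$ form a bounded set of Schwartz functions, and
$\widehat\Xi_{jk}$ vanishes unless $\xi'\in\supp\varsigma$. Also
$\Xi_{jk}-\varphi_{jk}$ is $O(2^{j-k})$ in each Schwartz norm. By the
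cancellation in $x_1$,
\begin{equation}\label{symbol}
|(\xi_1\partial_{\xi_1})^r\partial_{\xi'}^s\widehat\Xi_{jk}(\xi)|\le
C_{r,s}\min\big(|\xi_1|+2^{j-k},|\xi_1|^{-1}\big).
\end{equation}
Summing in $j$, we see that all two-parameter dilates of the multiplier are
uniformly smooth on compact subsets of $\{\xi_1\ne0,\ \xi'\ne0\}$.

Let $f=\sum f_{jk}$ be a smooth product Littlewood-Paley decomposition, where
$f_{jk}$ has frequencies $|2^j\xi_1|\approx1$ and $|D_k\xi'|\approx1$. The
square function $g=(\sum|f_{jk}|^2)^{1/2}$ comes from composing two
Hilbert-valued Calder\'on-Zygmund operators. Each is of weak type $(1,1)$ and
bounded on $L^2$, so $|\{g>s\}|\lesssim\int\Phi(|f|/s)$. Integration in $s$
gives
\begin{equation}\label{square}
\int\min(g^{3/4},g^2)\lesssim\Lambda .
\end{equation}

Choose a tensor product $\Psi$ of two $C_c^\infty$ functions with integral
zero, such that $\widehat\Psi\ne0$ on the frequency region of $f_{00}$. Let
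$\Psi_{jk}$ be its $L^1$-normalized dilates, supported in the corresponding
dilates $R_{jk}$ of a rectangle centred at $0$. Then
$$
T_1f=\sum\Psi_{jk}*F_{jk},
$$
where $F_{jk}$ is the convolution of $f_{jk}$ with the $(j,k)$-dilate of a
function from a bounded set of Schwartz functions.

Let $F_{jk}^*(x)=\sup_{x+R_{jk}}|F_{jk}|$ and $G=(\sum|F_{jk}^*|^2)^{1/2}$, and
let $\cM_s$ be the strong maximal operator. Peetre's inequality gives
$F_{jk}^*\lesssim(\cM_s|f_{jk}|^{1/2})^2$. Split $|f_{jk}|^{1/2}$ according as
$g>1$ or $g\le1$. Apply the vector-valued maximal inequality
\cite[Chapter II]{St}, iterated in the coordinates, on $L^{3/2}(\ell^4)$ and
$L^4(\ell^4)$ respectively. With (\ref{square}) this gives
$\int\min(1,G^2)\lesssim\Lambda$.

In particular $O=\{\cM_s\one_{\{G>1\}}\ge1/2\}$ has measure at most $C\Lambda$.
Let $Z_{jk}$ be the set of $x$ such that $G\le1$ on at least half of
$x+R_{jk}$. Outside $O$ we have $T_1f=\sum\Psi_{jk}*(F_{jk}\one_{Z_{jk}})$. The
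square of the $L^2$ norm of this sum is at most a constant times
$$
\sum_{j,k}\int_{Z_{jk}}|F_{jk}|^2\le2\int_{\{G\le1\}}G^2\lesssim\Lambda .
$$
Chebyshev's inequality completes the proof.
\end{proof}

\begin{proposition}\label{T2}
Let $T_2$ be as in {\rm(\ref{model})}, and let $f_S=f\one_{\{|f|>2^{S/d}\}}$.
Then
\begin{equation}\label{general}
|\{|T_2f|>1\}|\lesssim\Lambda+
\bigg(\sum_\nu\Big(\sum_{S\in\cS_\nu}S\|f_S\|_1\Big)^{1/2}\bigg)^2 .
\end{equation}
If $d=3$, then $|\{|T_2f|>1\}|\lesssim\Lambda$.
\end{proposition}

\begin{proof}
Let $Q$ run over the maximal cells on which the mean of $\Phi(|f|)$ exceeds
$1$. Then $\sum|Q|\le\Lambda$, $\int_Q\Phi(|f|)\lesssim|Q|$, and $|f|\le1$
almost everywhere outside $\bigcup Q$. Let $b_S$ be obtained from $f_S$ by
subtracting its mean on each $Q$. Since $\sum_SS|f_S|\lesssim\Phi(|f|)$,
condition (\ref{mean}) holds, and
$$
\sum_\nu\Lambda_\nu\le2\sum_SS\|f_S\|_1\lesssim\Lambda .
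$$
Moreover $\|f-b_S\|_2^2\lesssim2^{S/d}\Lambda$. By (\ref{L2}),
$$
\Big\|\sum_ST^S(f-b_S)\Big\|_2\lesssim\sum_S2^{-S/(2d)}\Lambda^{1/2}
\lesssim\Lambda^{1/2}.
$$

The difference $\sum_ST^Sb_S-\cT$ is the sum of the terms
$\mu_j^a*\phi_{jk}^{(k)}*(b_S\one_Q)$ with $S\le j-k<2S$ and either $j\le j_Q$
or $j>j_Q+LS$. Let $Q^*$ be a large fixed multiple of $Q$. In the first case
the $L^1$ norm of the term outside $Q^*$ is $O(2^{k-j_Q}\int_Q|b_S|)$, by the
decay of $\phi_{jk}$. In the second case its $L^1$ norm is
$O(2^{j_Q-j+2m_dS}\int_Q|b_S|)$, by (\ref{gradient}) and the cancellation of
$b_S$. The sum of these bounds is $O(\Lambda)$, and so is $|\bigcup Q^*|$.

It remains to apply Proposition \ref{core} to $\cT$, and to use
$|\{|F|>1\}|\le2[F]^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{T1} and \ref{T2} with the reduction to
(\ref{model}).
\end{proof}

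\begin{proof}[Proof of Theorem \ref{alld}]
If $f_S(x)\ne0$ and $S\in\cS_\nu$, then $\nu\lesssim1+\log^*|f(x)|$ by
(\ref{tower}). By the Cauchy-Schwarz inequality, the last term of
(\ref{general}) is at most
$$
C\sum_\nu(1+\nu)^2\sum_{S\in\cS_\nu}S\|f_S\|_1\lesssim
\int\Phi(|f|)(1+\log^*|f|)^2 .
$$
With Proposition \ref{T1}, this proves the last assertion.

Let $1<p\le2$. The part of $f$ where $|f|\le1$ is handled by the $L^2$ bound.
For the remaining part we have $\Lambda\lesssim(p-1)^{-1}\|f\|_p^p$, and the
last term of (\ref{general}) is at most
$$
\Big(\sum_SS^{1/2}2^{-S(p-1)/(2d)}\Big)^2\|f\|_p^p\lesssim
\frac{\|f\|_p^p}{p-1},
$$
because $S$ runs over powers of two. Thus
$\lambda^p|\{|Tf|>\lambda\}|\lesssim(p-1)^{-1}\|f\|_p^p$, which gives the weak
type bound.

For $p\le3/2$, Marcinkiewicz interpolation between $(p+1)/2$ and $2$ gives
$\|Tf\|_p^p\lesssim(p-1)^{-2}\|f\|_p^p$. The other values of $p$ follow by
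duality and the Riesz-Thorin theorem.
\end{proof}

\section{Final remarks}

\subsubsection*{Remark 1.}
The estimates are sharp for the basic example of \cite{CCS}. Let $\rho$ be a
smooth homogeneous norm on $\RR^{d-1}$, with $\rho(D_ky)=2^k\rho(y)$, and let
$$
K_0={\rm p.v.}\frac1{x_1}\otimes\rho(y)^{-\mathfrak m+i}.
$$
Put $u=\rho(y-\gamma(x_1))^{\mathfrak m}$. Then $|K|=1/(|x_1|u)$, and the image
of Lebesgue measure under $x\mapsto(x_1,u)$ is a multiple of $dx_1\,du$.

For small $r>0$ let $Z_r=\{r<x_1<1,\ r<u<1\}$. Let $f_r$ be the
$L^1$-normalized characteristic function of the ball of radius $r^{C_0}$ about
the origin. We have $|K|\ge1$ on $Z_r$, and $|\nabla K|\le r^{-C}$ within
distance $r^{C}$ of $Z_r$. So $|Tf_r|\ge|K|/2$ on $Z_r$ if $C_0$ is large.
Therefore
$$
|\{|Tf_r|>1/(2r)\}|\gtrsim r\log(1/r),\qquad
\int_{Z_r}|Tf_r|\gtrsim\log^2(1/r).
$$
The first inequality shows that (\ref{LlogL}) can hold with a function $\Phi_1$
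in place of $\Phi$ only if $\Phi_1(t)\gtrsim t\log t$ for large $t$. If we take
$\log(1/r)=1/(p-1)$, then $\|f_r\|_p\lesssim1$. The two inequalities then give
$$
\|T\|_{L^p\to L^{p,\infty}}\gtrsim(p-1)^{-1},\qquad
\|T\|_{L^p\to L^p}\gtrsim(p-1)^{-2}\qquad\text{as }p\to1 .
$$

\subsubsection*{Remark 2.}
Theorem \ref{main} also holds for the plane curves $(t,t^m)$. The condition
$d=3$ entered only through Lemma \ref{frequency}. For $d=2$ take
$\Pi_\nu=E_1'-E_1$. The term $(\Id-E_1')H$ is estimated as before, with $m$ in
place of $n$ and $v=(v_1,1)$. The term $E_1H$ is estimated in the same way as
$E_1E_3H$, with the variable $x_3$ omitted.

\subsubsection*{Remark 3.}
For $d\ge4$ our argument does not give (\ref{LlogL}) itself. The proof of Lemma
\ref{frequency} controls the last coordinate through the slow variation along
arcs, and the second through positivity. It gives no control of the coordinates
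in between. We then have to add the groups $\cS_\nu$ by the triangle
inequality, and this is the only source of the factor $(1+\log^*t)^2$ in
Theorem \ref{alld}.

\begin{thebibliography}{CLLP}

\bibitem[BCT]{BCT} J. Bennett, A. Carbery and T. Tao, \emph{On the multilinear
restriction and Kakeya conjectures}, Acta Math. 196 (2006), 261--302.

\bibitem[CCS]{CCS} V. Casarino, P. Ciatti and S. Secco, \emph{Product kernels
adapted to curves in the space}, Rev. Mat. Iberoam. 27 (2011), 1023--1057;
arXiv:0905.3889.

\bibitem[CHH]{CHH} J. Chen, S. He and W. Hu, \emph{Sharp weak endpoint
estimates for rough product singular integrals and their maximal truncations},
arXiv:2612.46766.

\bibitem[Ch]{Ch} M. Christ, \emph{Weak type $(1,1)$ bounds for rough
operators}, Ann. of Math. 128 (1988), 19--42.

\bibitem[CS]{CS} M. Christ and E. M. Stein, \emph{A remark on singular
Calder\'on-Zygmund theory}, Proc. Amer. Math. Soc. 99 (1987), 71--75.

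\bibitem[CLLP]{CLLP} M. G. Cowling, M.-Y. Lee, J. Li and J. Pipher, \emph{An
endpoint estimate for product singular integral operators on stratified Lie
groups}, arXiv:2312.15920.

\bibitem[DP]{DP} G. De Philippis and A. Pigati, \emph{Michael-Simon inequality
for anisotropic energies close to the area via multilinear Kakeya-type bounds},
arXiv:2601.10647.

\bibitem[FS]{FS} R. Fefferman and E. M. Stein, \emph{Singular integrals on
product spaces}, Adv. Math. 45 (1982), 117--143.

\bibitem[Gu]{Gu} L. Guth, \emph{The endpoint case of the Bennett-Carbery-Tao
multilinear Kakeya conjecture}, Acta Math. 205 (2010), 263--286.

\bibitem[KLO]{KLO} H. Ko, S. Lee and S. Oh, \emph{Sharp smoothing properties of
averages over curves}, Forum Math. Pi 11 (2023), e4; arXiv:2105.01628.

\bibitem[NRS]{NRS} A. Nagel, F. Ricci and E. M. Stein, \emph{Singular integrals
with flag kernels and analysis on quadratic CR manifolds}, J. Funct. Anal. 181
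(2001), 29--118.

\bibitem[Par]{Par} \emph{The Hilbert transform along the parabola fails to be
of weak type $(1,1)$}, preprint, arXiv:2612.25115.

\bibitem[PS]{PS} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of averages
over curves and bounds for associated maximal operators}, Amer. J. Math. 129
(2007), 61--103.

\bibitem[Sec]{Sec} S. Secco, \emph{Adapting product kernels to curves in the
plane}, Math. Z. 248 (2004), 459--476.

\bibitem[STW]{STW} A. Seeger, T. Tao and J. Wright, \emph{Singular maximal
functions and Radon transforms near $L^1$}, Amer. J. Math. 126 (2004),
607--647.

\bibitem[SW]{SW} A. Seeger and J. Wright, \emph{Problems on averages and
lacunary maximal functions}, Banach Center Publ. 95 (2011), 235--250.

\bibitem[Ser]{Ser} D. Serre, \emph{Divergence-free positive symmetric tensors
and fluid dynamics}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 35 (2018),
1209--1234.

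\bibitem[St]{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University
Press, 1993.

\bibitem[SS]{SS} E. M. Stein and B. Street, \emph{Multi-parameter singular
Radon transforms II: the $L^p$ theory}, Adv. Math. 248 (2013), 736--783.

\end{thebibliography}

\end{document}
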